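# Self-linkage of arbitrary order and complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco, Kleiman, and Lascu proved that, in characteristic 0, a subcanonical self-linked subscheme of codimension 2 in $\mathbf P^n$, $n\ge3$, is a complete intersection. We extend their theorem from double structures to structures of any multiplicity $\mu\ge2$, in any codimension and any characteristic $p$. For a subscheme of dimension $d\ge1$, the conclusion holds for $n\le4d$ if $p=0$, for $n\le2d+1$ if $p>0$ and $\mu$ is not a power of $p$, and for $n\le2d$ if $\mu$ is a power of $p$. For all $d$, $\mu$, $p$, and every larger $n$, there is a smooth irreducible counterexample.

## 1. Introduction

The aim of this paper is Theorem (4.1), which extends a criterion of Franco, Kleiman, and Lascu [7, Thm. 3.2] and finds its exact range of validity. They considered a Cohen–Macaulay subscheme $X$ of codimension 2 in $\mathbf P^n$, with $n\ge3$, in characteristic 0. They showed that $X$ is a complete intersection if it is subcanonical and self-linked; the smooth case is due to Beorchia and Ellia [4]. We replace the double structure given by self-linkage with a structure of any multiplicity. We also allow any codimension and any characteristic $p$, and we do not assume $X$ Cohen–Macaulay.

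To be precise, let $Z=F_1\cap\dots\cap F_c$ be a complete intersection of dimension $d\ge1$ in $\mathbf P^n$, and let $\mu\ge2$. Call $X\subset Z$ *self-linked of order $\mu$* if it is linked in $Z$ to the subscheme $Y$ with ideal $\mathcal I_{X/Z}^{\mu-1}$. Assume that $Y$ is *subcanonical*, that is, $\omega_Y$ is a twist of $\mathcal O_Y$. For $\mu=2$ we have $Y=X$, and these are the hypotheses of [7]. Set
$$N:=\begin{cases}4d&\text{if }p=0,\\ 2d+1&\text{if }p>0\text{ and }\mu\text{ is not a power of }p,\\ 2d&\text{if }\mu\text{ is a power of }p.\end{cases}\tag{1.1}$$
Theorem (4.1) says that, if $n\le N$, then after renumbering the $F_i$ there is a hypersurface $G$ with
$$X=F_1\cap\dots\cap F_{c-1}\cap G\quad\text{and}\quad Z=F_1\cap\dots\cap F_{c-1}\cap\mu G.$$
For every $n>N$, it provides a smooth irreducible $X$ that satisfies the hypotheses and is not a complete intersection.

For varieties, the result can be stated without linkage. Suppose a variety of codimension $c$ is cut out set-theoretically by $c$ equations, with multiplicity $\mu$, and scheme-theoretically by these and one more. Then it is a complete intersection if $n\le N$; this is Corollary (4.2).

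Positive characteristic was raised as a question in [7]. Using Migliore's double lines [12], the authors showed that their theorem fails in $\mathbf P^3$ when $p=2$, and they asked whether all failures occur in small dimension and characteristic 2. Arsie [1, Prop. A] proved the theorem in every characteristic for $c=2$, $\mu=2$, and $n\ge4$, leaving space curves open. By Theorem (4.1), exceptions in codimension 2 exist exactly when $n=3$ and $\mu$ is a power of $p$. So the prime 2 is special in [7] only because it is the multiplicity. For smooth curves, our multiple structures are primitive in the sense of Bănică and Forster [3]. We know of no earlier form of the theorem for $\mu\ge3$.

The proof begins, as in [7], with the Gherardelli linkage theorem. Instead of splitting the normal bundle, we then convert the hypotheses into an identity
$$g^\mu=a_1f_1+\dots+a_cf_c$$
among forms with no common zero. This step uses Tate's resolution [14], as in Gulliksen's theorem on free Koszul homology [9]. It turns out that $X$ is a complete intersection exactly when some $a_i$ is a nonzero constant. If none is, then $n\ge2d+1$ trivially, and we improve this bound in two ways.

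In characteristic 0, Euler's formula shows that two syzygies attached to the identity are nonminimal, and a computation in a Koszul complex then gives $n\ge4d+1$. Eisenbud and Mazur [6] use Euler's formula in a similar way, and the count of lengths is in the spirit of [2].

In any characteristic, if $n=2d+1$, then the identity exhibits affine space as a finite cover of a hypersurface singularity. Xu [15] and Liu [11] have shown that smooth covers of degree invertible in the ground field exist only for quotient singularities. Our cover may have degree divisible by $p$, and may be inseparable. We treat it by applying a variant of Lazarsfeld's argument with rational curves [10] to all the Taylor coefficients of the forms.

When $d\ge3$, the subcanonical hypothesis can often be replaced by a local one. Theorem (4.3) does this for $n\le2d$, and also for normal $X$ in the whole range when $p=0$. We do not know whether it can be done for every $X$ with $d\ge 3$ and $n\le N$. Nor do we know whether, for $\mu\ge3$, it suffices in Theorem (4.1) to assume $X$ subcanonical rather than $Y$.

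Section 2 derives the identity, and Section 3 proves the two bounds. Section 4 contains the main theorem, its consequences, and the examples that show it is sharp.

## 2. Gherardelli linkage

**Setup (2.1)** Let $k$ be an algebraically closed field of characteristic $p\ge0$. Set $R:=k[x_0,\dots,x_n]$, $\mathfrak m:=(x_0,\dots,x_n)$, and $P:=\operatorname{Proj}R$. Fix an integer $\mu\ge2$.

Let $F_i:f_i=0$, for $1\le i\le c$, be hypersurfaces of degrees $m_i$ whose intersection $Z$ has dimension $d=n-c\ge1$. Recall that
$$\bigoplus_tH^0(\mathcal O_Z(t))=R/(f_1,\dots,f_c)\quad\text{and}\quad\omega_Z=\mathcal O_Z\Big(\sum m_i-n-1\Big).$$
In particular, $Z$ is connected.

Two nonempty closed subschemes $X,Y\subset Z$ are *linked* if each of $\mathcal I_{X/Z}$ and $\mathcal I_{Y/Z}$ is the annihilator of the other. Then both have pure dimension $d$, and duality gives
$$\omega_Y=\mathcal Hom(\mathcal O_Y,\omega_Z)=\mathcal I_{X/Z}\otimes\omega_Z.\tag{2.1.1}$$
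We call $Y$ the *residual scheme* of $X$. If $\mathcal I_{Y/Z}=\mathcal I_{X/Z}^{\mu-1}$, we call $X$ *self-linked of order $\mu$* in $Z$.

The next result is [7, Thm. 2.5] in arbitrary codimension, with the same proof.

**Proposition (2.2)** (Gherardelli linkage) *Let $X$ and $Y$ be linked in $Z$. Then $Y$ is subcanonical if and only if $X=Z\cap G$ for some hypersurface $G$.*

**Proof.** If $Y$ is subcanonical, then $\mathcal I_{X/Z}\cong\mathcal O_Y(-m)$ for some $m$, by (2.1.1). The generator is a section of $\mathcal O_Z(m)$, so it lifts to a form $g$. Since $X$ and $Y$ are nonempty, $g$ is nonzero and has positive degree. Conversely, if a form of degree $m$ generates $\mathcal I_{X/Z}$, then $\mathcal I_{X/Z}\cong\mathcal O_Y(-m)$, and (2.1.1) shows that $Y$ is subcanonical. ∎

**Lemma (2.3)** *Let $(A,\mathfrak n)$ be a regular local ring, let $f_1,\dots,f_c\in\mathfrak n$ be a regular sequence, and set $B:=A/(f_1,\dots,f_c)$. Suppose $g^\mu=\sum a_if_i$ in $A$. The following are equivalent:*

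1. *$\operatorname{Ann}_B(g)=g^{\mu-1}B$;*
2. *$\operatorname{Ann}_B(g^l)=g^{\mu-l}B$ for $0<l<\mu$;*
3. *some $a_i$ is a unit.*

**Proof.** Assume (1), and let $g^lb=0$ with $l>1$. By induction, $gb=g^{\mu-l+1}b'$ for some $b'$. Then $b-g^{\mu-l}b'\in g^{\mu-1}B$, so (2) holds.

Assume (3), say with $a_c$ a unit. Then $g$ is a nonzerodivisor on $A':=A/(f_1,\dots,f_{c-1})$, and $B=A'/(g^\mu)$. So (1) holds.

Assume (2). Let $K$ be the Koszul complex of $g,f_1,\dots,f_c$ over $A$, with generators $e_0,\dots,e_c$. It maps quasi-isomorphically onto the Koszul complex of $g$ over $B$. So its only homology modules are $H_0=B/gB$ and $H_1=g^{\mu-1}B$. By (2), multiplication by the cycle
$$\theta:=g^{\mu-1}e_0-\sum a_ie_i$$
is an isomorphism $H_0\to H_1$. Hence the total complex of
$$\cdots\xrightarrow{\theta}K\xrightarrow{\theta}K\xrightarrow{\theta}K,$$
in which the copies of $K$ begin in degrees $\dots,4,2,0$, is an infinite free resolution of $B/gB$. If all the $a_i$ were in $\mathfrak n$, this resolution would be minimal, contrary to the regularity of $A$. So (3) holds. ∎

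**Theorem (2.4)** *For a closed subscheme $X\subset Z$, the following are equivalent:*

(a) *$X$ is self-linked of order $\mu$ in $Z$, and its residual scheme is subcanonical;*

(b) *$X=Z\cap G$ for a hypersurface $G:g=0$, and there is a homogeneous identity*
$$g^\mu=a_1f_1+\dots+a_cf_c\tag{2.4.1}$$
*in which the forms $a_i$ have no common zero on $Z$.*

*If these conditions hold, then $X$ is a subcanonical local complete intersection. It is a complete intersection if and only if some $a_i$ is a nonzero constant.*

**Proof.** Assume (a). Proposition (2.2) provides $g$. Since $\mathcal I_{X/Z}^\mu=0$, we have $g^\mu\in(f_1,\dots,f_c)$, which gives (2.4.1). Lemma (2.3), applied at each point of $Z$, shows that the $a_i$ have no common zero there. Conversely, (b) implies (a) by the same lemma and proposition.

Assume (a) and (b). The residual scheme $Y$ is cut out in $Z$ by $g^{\mu-1}$, so $X$ is subcanonical by (2.2). Where $a_i$ is a unit, $f_i$ can be omitted from the generators $g,f_1,\dots,f_c$ of the ideal of $X$. So $X$ is a local complete intersection, and it is a global one if some $a_i$ is a nonzero constant.

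Conversely, suppose $X$ is a complete intersection, and set $B:=R/(f_1,\dots,f_c)$. A homogeneous element of $B$ killed by $g$ is a section of a twist of $\mathcal I_{Y/Z}$. So it equals $g^{\mu-1}b$, where $b$ is a section of a twist of $\mathcal O_X$. As $X$ is a complete intersection of positive dimension, $b$ lifts to a form. Thus $\operatorname{Ann}_B(g)=g^{\mu-1}B$. By Lemma (2.3) applied to $R_{\mathfrak m}$, some $a_i$ is a nonzero constant. ∎

**Remark (2.5)** Suppose that $X=Z_{\rm red}$ is irreducible, that $\deg Z=\mu\deg X$, and that $\mathcal I:=\mathcal I_{X/Z}$ is locally principal. Then $X$ is self-linked of order $\mu$.

Indeed, $\mathcal I^\mu$ vanishes at the generic point, so it vanishes everywhere, since $Z$ has no embedded points. For $l<\mu$, the $\mathcal O_X$-module $\mathcal I^l/\mathcal I^{l+1}$ is locally cyclic and generically nonzero, so it is invertible. Hence a local generator $g$ maps each of these modules, except the last, isomorphically onto the next. It follows that $(g)$ and $(g^{\mu-1})$ are each other's annihilators.

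## 3. Two bounds

For a vector $u\in R^r$, let $\operatorname{Syz}(u)$ be the module of all $w\in R^r$ with $\sum w_iu_i=0$. Let $\operatorname{Kos}(u)$ be the submodule generated by the Koszul relations.

**Proposition (3.1)** *Assume $p=0$. Let $u,v\in\mathfrak mR^r$, and suppose the entries of each generate an ideal of height at least $h$. If*
$$v\in\mathfrak m\operatorname{Syz}(u)\quad\text{and}\quad u\in\mathfrak m\operatorname{Syz}(v)+\operatorname{Kos}(v),$$
*then $3h\le2r$.*

**Proof.** Set $j:=r-h$. The Koszul complexes of $u$ and of $v$ are exact in degrees greater than $j$, by [5, Thm. 1.6.17]. We must show that $r\le3j$.

Let $E$ be the exterior algebra over $R$ on $e_1,\dots,e_r,\epsilon_0,\dots,\epsilon_n$. Let $E_{\alpha,\beta}$ be its part of degree $\alpha$ in the $e_i$ and degree $\beta$ in the $\epsilon_l$. Define $R$-linear odd derivations $\partial_u$ and $\delta$ by
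$$\partial_ue_i=u_i,\quad\partial_u\epsilon_l=0,\qquad\delta e_i=0,\quad\delta\epsilon_l=x_l.$$
Let $\theta_v$ denote both the element $\sum v_ie_i$ and left multiplication by it. Set
$$D_{u,v}:=\partial_u+\delta+\theta_v.$$
Its square is $\sum u_iv_i=0$. For $z\in E$, let $\bar z$ be the image of $z$ modulo $\mathfrak m$ and all the $\epsilon_l$. If $z$ is a boundary, then $\bar z=0$.

*Step 1.* Let $\beta_0\ge-1$, and let $z$ be a $D_{u,v}$-cycle whose nonzero components $z_{\alpha,\beta}$ with $\beta>\beta_0$ all have $\alpha>j$. We claim that $z$ is homologous to a cycle with no component having $\beta>\beta_0$.

Among these components, choose one with $\beta$ maximal and, for that $\beta$, with $\alpha$ minimal. The component of $D_{u,v}z$ in $E_{\alpha-1,\beta}$ is then $\partial_uz_{\alpha,\beta}$, which therefore vanishes. As $\alpha>j$, we have $z_{\alpha,\beta}=\partial_uy$ with $y\in E_{\alpha+1,\beta}$. Subtracting $D_{u,v}y$ removes $z_{\alpha,\beta}$, and otherwise changes only the components of bidegrees $(\alpha+2,\beta)$ and $(\alpha+1,\beta-1)$. The hypothesis on $z$ is preserved, and the process terminates because $\alpha\le r$.

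The same argument applies to $D_{u,-v}$, $D_{v,u}$, and $D_{u,0}$.

*Step 2.* By the first hypothesis, $\theta_v=\sum x_l\zeta_l$ with $\zeta_l\in E_{1,0}$ and $\partial_u\zeta_l=0$. The element $\omega:=\sum\epsilon_l\zeta_l$ is even and nilpotent, and $(\partial_u+\delta)\omega=\theta_v$. So $\exp(\omega)$ is a $D_{u,-v}$-cycle. Its components have $\alpha=\beta$. Apply Step 1 with $\beta_0=j$, and take the even part. We obtain an even $D_{u,-v}$-cycle $z$, of $\epsilon$-degree at most $j$, with $\bar z=1$.

By the second hypothesis, $\theta_u=\sum x_l\zeta'_l+\partial_v\eta$, where $\zeta_l'\in E_{1,0}$, $\partial_v\zeta'_l=0$, and $\eta\in E_{2,0}$. So $\exp(-\eta-\sum\epsilon_l\zeta'_l)$ is a $D_{v,u}$-cycle, and its components have $\alpha\ge\beta$. Step 1 gives a $D_{v,u}$-cycle $z''$, of $\epsilon$-degree at most $j$, such that $\bar z''$ has constant term 1.

Let $\iota_i$ be the odd derivation that sends $e_i$ to 1 and the other generators to 0, so that $\partial_u=\sum u_i\iota_i$. Define the $R$-linear star operator by
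$$*(\epsilon\,e_{i_1}\cdots e_{i_\alpha}):=\epsilon\,\iota_{i_1}\cdots\iota_{i_\alpha}(e_1\cdots e_r),$$
where $\epsilon$ is any monomial in the $\epsilon_l$. As operators, $*e_i=\iota_i*$, $*\iota_i=e_i*$, and $*\delta=\delta*$. Hence $z':=*z''$ is a $D_{u,v}$-cycle of $\epsilon$-degree at most $j$, and $\bar z'$ is $e_1\cdots e_r$ plus terms of lower degree.

*Step 3.* The operator $D_{u,0}$ is a derivation, and $z$ is even. So
$$D_{u,0}(zz')=\theta_vzz'-z\theta_vz'=0.$$
Since $D_{u,0}$ lowers the total degree $\alpha+\beta$ by 1, the part $w$ of $zz'$ of total degree $r$ is also a cycle. We have $\bar w=e_1\cdots e_r$, so $w$ is not a boundary.

The components of $w$ have $\beta\le2j$, and so $\alpha\ge r-2j$. If $r>3j$, then Step 1 with $\beta_0=-1$ would show that $w$ is a boundary. Therefore $r\le3j$. ∎

**Theorem (3.2)** *Let $g,f_1,\dots,f_c,a_1,\dots,a_c\in\mathfrak m$ be forms with no common zero in $P$ such that $g^\mu=\sum a_if_i$. If $p=0$, then $3(n+1)\le2(2c+1)$.*

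**Proof.** Let $m,m_i,n_i$ be the degrees of $g,f_i,a_i$, where a zero form is given degree 1. Consider the vectors of length $2c+1$
$$u:=(g;\ f_i;\ a_i)\quad\text{and}\quad v:=(\mu mg^{\mu-1};\ -n_ia_i;\ -m_if_i).$$
Both generate ideals of height $n+1$. Write $\partial_l:=\partial/\partial x_l$. Differentiating the identity shows that
$$(\mu g^{\mu-2}\partial_lg;\ -\partial_la_i;\ -\partial_lf_i)\in\operatorname{Syz}(u)\quad\text{and}\quad\Big(\frac{\partial_lg}{m};\ \frac{\partial_lf_i}{n_i};\ \frac{\partial_la_i}{m_i}\Big)\in\operatorname{Syz}(v).$$
Multiply by $x_l$ and sum over $l$. By Euler's formula, $v\in\mathfrak m\operatorname{Syz}(u)$, and
$$u':=\Big(g;\ \frac{m_i}{n_i}f_i;\ \frac{n_i}{m_i}a_i\Big)\in\mathfrak m\operatorname{Syz}(v).$$
Set $\lambda_i:=1/m_i-1/n_i$. Then
$$u-u'=(0;\ \lambda_im_if_i;\ -\lambda_in_ia_i)\in\operatorname{Kos}(v).$$
Now apply Proposition (3.1). ∎

For the second bound, let $p$ be arbitrary and $c\ge2$. Equip $W:=k^{2c}$ with the quadratic form $Q(w):=\sum w_iw_{c+i}$. Its polar form $\langle w,w'\rangle:=Q(w+w')-Q(w)-Q(w')$ is nondegenerate in every characteristic.

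**Lemma (3.3)** *Let $A=k[t_1,\dots,t_{2c}]$ be the coordinate ring of $W$, with $\deg t_i=1$. Let $B\supset A$ be a $\mathbf Q_{\ge0}$-graded domain, finite over $A$, and let $\gamma\in B$ satisfy $\gamma^\mu=Q(t)$. If $\zeta\in B^{2c}$ is homogeneous of degree less than 1 and $\langle t,\zeta\rangle\in\gamma^{\mu-1}B$, then $\zeta=0$.*

**Proof.** Let $y$ be a closed point of $\operatorname{Spec}B$ whose image $w\in W$ has $Q(w)\ne0$. Such points are dense, so it suffices to prove $\zeta(y)=0$.

The zeros of $Q$ in the hyperplane $w^\perp$ span it. Otherwise, by the Nullstellensatz, $Q|_{w^\perp}$ would be the square of a linear form. Then $Q$ could be written in three variables, contrary to its nondegeneracy.

Take a nonzero $w'\in w^\perp$ with $Q(w')=0$, and let $L$ be the plane spanned by $w$ and $w'$. By going down, $B$ has a prime $\mathfrak p$ that lies over the ideal of $L$ and is contained in the ideal of $y$. It is minimal over the extension of the ideal of $L$, so it is homogeneous.

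Let $B'$ be the normalization of $B/\mathfrak p$, and write $t=sw+s'w'$ on $L$. Then $B'$ is a nonnegatively graded normal domain, finite over $k[s,s']$. Hence $s,s'$ is a regular sequence on $B'$. Since $\deg s=1$, we get:

$(*)$ if $b\in B'$ is homogeneous of degree less than 1 and $s$ divides $s'b$, then $b=0$.

In $B'$ we have $\gamma^\mu=Q(w)s^2$. So $(\gamma^{\mu-1}/s)^2=Q(w)\gamma^{\mu-2}$, and $s$ divides $\gamma^{\mu-1}$ by normality. Therefore $s$ divides
$$\langle t,\zeta\rangle=s\langle w,\zeta\rangle+s'\langle w',\zeta\rangle.$$
By $(*)$, $\langle w',\zeta\rangle=0$ in $B'$, and so $\langle w',\zeta(y)\rangle=0$. As the vectors $w'$ span $w^\perp$, it follows that $\zeta(y)\in kw$.

This holds for a dense set of points $y$, so $t_i\zeta_l=t_l\zeta_i$ in $B$ for all $i,l$. Return to a given $y$ and $L$, and choose linear forms $\ell,\ell'$ on $W$ that restrict to $s,s'$. Then $s'\ell(\zeta)=s\ell'(\zeta)$ in $B'$, so $\ell(\zeta(y))=0$ by $(*)$. Since $\ell(w)=1$, we conclude that $\zeta(y)=0$. ∎

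**Theorem (3.4)** *Suppose $n+1=2c\ge4$. Let $f_1,\dots,f_c,a_1,\dots,a_c\in\mathfrak m$ be forms with no common zero in $P$. If $\sum a_if_i=g^\mu$ with $g\in R$, then $p>0$ and $\mu$ is a power of $p$.*

**Proof.** Suppose not. Replacing $g$ by a power, we may assume that $\mu\ge2$ is invertible in $k$. Set $u:=(f_1,\dots,f_c,a_1,\dots,a_c)$, so that $Q(u)=g^\mu$. The entries of $u$ form a homogeneous system of parameters. Hence $A:=k[u]$ is a polynomial ring, and $R$ is finite over it.

Let $\operatorname{ord}$ be the order of vanishing at the origin of $\operatorname{Spec}A$, so that each $u_i$ has order 1. Let $\mathcal V$ be the finite set of its extensions to $\mathbf Q$-valued valuations of $\operatorname{Frac}R$. Each $\nu\in\mathcal V$ is nonnegative on $R$ and has $\nu(g)=2/\mu$. The associated graded ring $\operatorname{gr}_\nu R$ is a domain. It contains $\operatorname{gr}A=k[t]$, where $t_i$ is the class of $u_i$.

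We need the following fact. *If $b\in R$ satisfies $\nu(b)\ge\lambda$ for all $\nu\in\mathcal V$, then its class in degree $\lambda$ of any $\operatorname{gr}_\nu R$ is integral over $k[t]$.* To see this, let $T^l+b_1T^{l-1}+\dots+b_l$ be the minimal polynomial of $b$ over $\operatorname{Frac}A$. The $b_i$ lie in $A$, since $A$ is normal. Extend $\operatorname{ord}$ to an algebraic closure. Every root is a conjugate of $b$, so has value at least $\lambda$. Hence $\operatorname{ord}b_i\ge i\lambda$, and the class of the equation in degree $l\lambda$ is an equation of integral dependence.

Now introduce variables $y_0,\dots,y_n$, and expand:
$$u(x+y)=\sum_Iu_I(x)y^I\quad\text{and}\quad g(x+y)=\sum_Ig_I(x)y^I.$$
Here each $u_I$ is a vector, and $\nu(u_I)$ will denote the least value of its entries. We claim that
$$\nu(u_I)\ge1\quad\text{and}\quad\nu(g_I)\ge2/\mu\quad\text{for all }I\text{ and all }\nu\in\mathcal V.\tag{3.4.1}$$
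This holds for $I=0$. Let $I\ne0$, and proceed by induction on $|I|$. Comparing coefficients of $y^I$ in $Q(u(x+y))=g(x+y)^\mu$ gives
$$\langle u,u_I\rangle=\mu g^{\mu-1}g_I+b,\tag{3.4.2}$$
where $\nu(b)\ge2$ for all $\nu$ by the induction hypothesis.

Set $\rho:=\min_\nu\nu(u_I)$, and suppose $\rho<1$. Since $\mu$ is invertible, (3.4.2) gives $\nu(g_I)\ge\sigma:=\rho-1+2/\mu$ for all $\nu$. Fix a $\nu$ attaining $\rho$. Let $\gamma,\zeta,\xi$ be the classes of $g,u_I,g_I$ in $\operatorname{gr}_\nu R$ in degrees $2/\mu,\rho,\sigma$; if $\sigma<0$, then $\xi=0$. We have $\zeta\ne0$, and $k[t,\gamma,\zeta,\xi]$ is finite over $k[t]$ by the fact above. Moreover,
$$\gamma^\mu=Q(t)\quad\text{and}\quad\langle t,\zeta\rangle=\mu\gamma^{\mu-1}\xi.$$
This contradicts Lemma (3.3). So $\rho\ge1$, and then (3.4.2) gives $\nu(g_I)\ge2/\mu$ for all $\nu$. Thus (3.4.1) holds.

Finally, let $x^I$ be a monomial occurring in the form $f_1$. The first entry of $u_I$ is then a nonzero constant. Its value is 0, contrary to (3.4.1). ∎

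## 4. Complete intersections

Keep Setup (2.1), and define $N$ by (1.1).

**Theorem (4.1)** (1) *Let $X$ be self-linked of order $\mu$ in $Z$, with subcanonical residual scheme. If $n\le N$, then $X$ is a complete intersection. More precisely, after the $F_i$ are renumbered, $\mu$ divides $m_c$, and there is a hypersurface $G$ of degree $m_c/\mu$ such that*
$$X=F_1\cap\dots\cap F_{c-1}\cap G\quad\text{and}\quad Z=F_1\cap\dots\cap F_{c-1}\cap\mu G.$$

(2) *For every $k$, $d\ge1$, $\mu\ge2$, and $n>N$, there is a smooth irreducible $X\subset\mathbf P^n$ of dimension $d$ that is self-linked of order $\mu$ in some $Z$, with subcanonical residual scheme, and is not a complete intersection.*

**Proof.** Take $g$ and the $a_i$ as in Theorem (2.4). If some $a_i$, say $a_c$, is a nonzero constant, then $m_c=\mu\deg g$ and
$$(f_1,\dots,f_c)=(f_1,\dots,f_{c-1},g^\mu).$$
The conclusion of (1) follows.

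Otherwise, the $2c$ forms $f_i,a_i$ lie in $\mathfrak m$ and have no common zero in $P$. Hence $n+1\le2c$, that is, $n\ge2d+1$. If equality holds, then $c=d+1\ge2$, and $\mu$ is a power of $p$ by Theorem (3.4). If $p=0$, then Theorem (3.2) gives $3n+3\le4(n-d)+2$, that is, $n\ge4d+1$. In every case $n>N$, which proves (1).

Part (2) is proved in Example (4.6). ∎

**Corollary (4.2)** *Let $X$ be an integral scheme with $X=Z_{\rm red}$ and $\deg Z=\mu\deg X$. Suppose that $X$ is the scheme-theoretic intersection of $Z$ with a hypersurface. If $n\le N$, then $X$ is a complete intersection.*

**Proof.** Theorem (4.1) applies, by (2.5) and (2.2). ∎

In the next theorem, nothing is assumed to be subcanonical. By (2.1.1), its local hypothesis holds whenever the residual scheme is Gorenstein.

**Theorem (4.3)** *Let $X$ be self-linked of order $\mu$ in $Z$. Assume that $d\ge3$ and that $\mathcal I:=\mathcal I_{X/Z}$ is locally principal. Then the conclusion of* (4.1)(1) *holds in each of the following cases:*

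(a) *$n\le2d$;*

(b) *$p=0$, $X$ is normal, and $n\le4d$.*

**Proof.** By (2.2) and (4.1), it suffices to find a hypersurface $G$ with $X=Z\cap G$.

By Lemma (2.3), the ideal of $X$ in $P$ is locally generated by a regular sequence consisting of an element $g$ and all but one of the $f_i$. Replacing $g$ by $g^\mu$ gives the ideal of $Z$. Hence $\mathcal L:=\mathcal I/\mathcal I^2$ is invertible on $X$, and $\mathcal I^l/\mathcal I^{l+1}=\mathcal L^l$ for $l<\mu$.

The smooth variety $P-X$ is a union of $c$ affine open sets. By affine vanishing, Mayer–Vietoris, and Poincaré duality, $H^i_c(P-X)=0$ for $i\le d$. So
$$H^i(P)\cong H^i(X)\quad\text{for }i\le2.\tag{4.3.1}$$
This holds in $\ell$-adic cohomology, and also in integral cohomology when $k=\mathbf C$.

Assume (a). The map $\bigoplus\mathcal O_X(-m_i)\to\mathcal I_{X/P}/\mathcal I_{X/P}^2$ has cokernel $\mathcal L$, so its kernel $\mathcal M$ is a line subbundle. The inclusion of $\mathcal M$ is given by sections $a_i$ of $\mathcal M^{-1}(-m_i)$ with no common zero. If each $a_i$ had a zero on every curve in $X$, then they would have a common zero, as $c\le d$. So one of them, say $a_c$, has no zero on some curve.

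By (4.3.1), $\mathcal M^{-1}(-m_c)$ then has degree 0 on every curve. So on each irreducible curve, $a_c$ vanishes either everywhere or nowhere. Since $X$ is connected, $a_c$ vanishes nowhere. Therefore $f_1,\dots,f_{c-1},g$ generate the ideal of $X$ locally, and $X$ is a Cartier divisor on $V:=F_1\cap\dots\cap F_{c-1}$. The Picard group of any complete intersection of dimension at least 3 is generated by $\mathcal O(1)$, by [8, XII, Cor. 3.7]. Hence $X=V\cap G$ for some $G$, and so $X=Z\cap G$.

Assume (b). By the Lefschetz principle, we may take $k=\mathbf C$. As $X$ is normal, $\operatorname{Pic}^0X$ is an abelian variety, and it is trivial because $H^1(X,\mathbf Z)=0$. So (4.3.1) gives $\mathcal L=\mathcal O_X(-m)$ for some $m$. The nilpotent ideal $\mathcal I^{\mu-1}=\mathcal L^{\mu-1}$ has no nonzero section, since $H^0(\mathcal O_Z)=k$. Thus $m>0$.

On a normal complex projective variety of dimension at least 2, the inverse of an ample line bundle has vanishing $H^1$, by Mumford [13]. The sheaf $\mathcal I^2(m)$ is filtered by the sheaves $\mathcal O_X(m-lm)$ for $2\le l<\mu$, so $H^1(\mathcal I^2(m))=0$. Hence $1\in H^0(\mathcal L(m))$ lifts to a section of $\mathcal I(m)$. This section generates $\mathcal I$ by Nakayama's lemma, and it lifts to the required form. ∎

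**Remark (4.4)** (i) Let $X$ be a smooth complex variety with $d\ge3$ and $n\le4d$. Suppose $X$ is the set-theoretic intersection of $c$ hypersurfaces whose Jacobian matrix has rank at least $c-1$ at each point of $X$. Then $X$ is a complete intersection, by (2.5) and (4.3).

(ii) Theorem (4.3) fails for $d=2$. The smooth cubic scroll in $\mathbf P^4$, defined by the maximal minors of $\left(\begin{smallmatrix}x&y&u\\y&z&v\end{smallmatrix}\right)$, is self-linked of order 2 by $xz-y^2$ and $xv^2-2yuv+zu^2$.

(iii) In (4.1)(1), a hypersurface whose degree is not divisible by $\mu$ cannot be $F_c$. Taking $d=1$, $n=4$, and $\mu=2$, we see that the theorem of [7] holds for curves on any hypersurface of odd degree in $\mathbf P^4$, in characteristic 0. It fails on a quadric, by [7, Ex. 3.3].

It remains to construct the examples. The following lemma will make them smooth.

**Lemma (4.5)** *Let $2\le c<n$, and let $g^\mu=\sum_{i=1}^ca_if_i$ be a homogeneous identity among forms with no common zero in $P$. Set $m:=\deg g$ and $n_i:=\deg a_i$, and suppose $0<n_i<m$ for all $i$. Then there is a smooth irreducible $X\subset P$ of codimension $c$ that satisfies* (2.4)(a) *for some $Z$ and is not a complete intersection.*

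**Proof.** Choose general forms $b_i$ of degree $m-n_i$, and a general alternating matrix $(h_{il})$ of forms of degree $\mu m-n_i-n_l$. All these degrees are positive. Set
$$g':=g+\sum_ib_ia_i\quad\text{and}\quad f_i':=f_i+b_i\sum_{l=0}^{\mu-1}g^l(g')^{\mu-1-l}+\sum_lh_{il}a_l.$$
Then $(g')^\mu=\sum a_if'_i$. At a common zero of the $a_i$, both $g$ and $g'$ vanish, so $f'_i=f_i$ there. Hence the $f'_i$ and $a_i$ have no common zero. Let $Z$ be defined by the $f'_i$, and $X$ by the $f_i'$ and $g'$.

The open sets $a_i\ne0$ cover $X$; by symmetry, consider the one where $a_c\ne0$. There $X$ is defined by $g',f'_1,\dots,f'_{c-1}$. Fix a point of this open set, and consider the 1-jets of these $c$ forms at the point. The jet of $g'$ is a surjective affine function of $(b_i)$. For fixed $(b_i)$, the jets of $f'_1,\dots,f'_{c-1}$ form a surjective affine function of $(h_{il})$, because of the terms $h_{ic}a_c$. So the map from parameters to $c$-tuples of jets is surjective, with fibers of constant dimension.

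The tuples with zero values and dependent differentials have codimension $c+(n-c+1)=n+1$. The point varies in dimension $n$, so a general parameter yields no such tuple at any point. Thus $X$ is smooth of pure codimension $c$.

The scheme $Z$ is nonempty and has the same support as $X$. So it is a complete intersection of positive dimension, and $X$ is connected, hence irreducible. No $a_i$ is constant, so Theorem (2.4) gives the remaining assertions. ∎

**Example (4.6)** We prove (4.1)(2). An example in $\mathbf P^n$ gives one in $\mathbf P^{n+1}$: add $f_{c+1}:=x_{n+1}$ and $a_{c+1}:=0$ to (2.4.1). So we may take $n=N+1$. In each case we exhibit an identity with $c=n-d$ products to which Lemma (4.5) applies. In each product, the factor before the dot is $a_i$. A power of every variable occurs among $g$ and the factors, so there is no common zero.

*Case 1: $\mu$ is a power of $p$, and $n=2d+1$.* Use coordinates $x_0,\dots,x_d,y_0,\dots,y_d$, and set $g:=\sum y_ix_i^\mu$. Then
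$$g^\mu=\sum_{i=0}^dy_i^\mu\cdot x_i^{\mu^2}.$$
There are $d+1$ products, and the $a_i$ have degree $\mu<\deg g$.

*Case 2: $p>0$ and $n=2d+2$.* Add a coordinate $z$, and let $q>\mu$ be a power of $p$. Set $g:=z^{2q}$ and $\varphi:=z^{2\mu}-\sum y_ix_i^{2\mu-1}$. Then
$$g^\mu=\varphi\cdot\varphi^{q-1}+\sum_{i=0}^dy_i^q\cdot x_i^{(2\mu-1)q}.$$
There are $d+2$ products, and the $a_i$ have degrees $2\mu$ and $q$, both less than $\deg g$.

*Case 3: $p=0$ and $n=4d+1$.* Use coordinates $s,t$, and $x_i,y_i,\tilde x_i,\tilde y_i$ for $1\le i\le d$. Set $e:=2\mu$ and
$$g:=st^{4\mu-1},\qquad w_i:=y_ix_i^{e-1},\qquad\tilde w_i:=\tilde y_i\tilde x_i^{e-1}.$$
Then
$$g^\mu=s^\mu\cdot t^{\mu(4\mu-1)}+\sum_{i=1}^d\Big[y_i^e\cdot x_i^{e(e-1)}-\tilde y_i^e\cdot\tilde x_i^{e(e-1)}-(w_i-\tilde w_i)\cdot\frac{w_i^e-\tilde w_i^e}{w_i-\tilde w_i}\Big],$$
because each bracket is zero. There are $3d+1$ products, each of degree $4\mu^2$, and the $a_i$ have degree at most $2\mu<\deg g$.

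This finishes the proof of Theorem (4.1). For $d=1$, Case 1 gives a smooth subcanonical curve of degree $\mu^3$ in $\mathbf P^3$, cut out with multiplicity $\mu$ by two surfaces of degree $\mu^2$. When $\mu=p=2$, it is a curve of degree 8 and genus 5, self-linked by two quartics. So the smooth case of Beorchia and Ellia also fails in characteristic 2.
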